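# An $\alpha=1/3$ Attractor From Charged Open Strings in Type IIB Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an $\alpha=1/3$ attractor, with its potential in closed form, in the effective supergravity of type IIB theory with three intersecting $D7$ branes. We first compute the $F$-term potential of the earlier open-string proposal in this set-up for any number of moduli. It diverges at the kinetic pole unless its residue is tuned to zero. We then obtain a different pole from the $D$-flatness condition of a Stückelberg $U(1)$ acting on two charged open-string fields. At this pole a four-cycle grows instead of shrinking, and the open-string fields and the axion decay constant stay sub-Planckian. For a small Yukawa coupling we prove that every scalar outside the inflaton multiplet is stabilized, from the plateau down to a supersymmetric Minkowski vacuum. The model predicts $r\simeq(1-n_s)^2$, and the condensate that creates the vacuum can raise the tilt to $n_s\simeq0.973$.

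---

Observations of the cosmic microwave background (CMB) favour inflation on a nearly flat potential, with adiabatic perturbations and a small tensor amplitude [1]. The CMB alone now gives a tilt $n_s=0.9684\pm0.0030$. Adding DESI data raises it to $0.9728\pm0.0027$, although the two data sets are in some tension (see Ref. [2] and references therein).

The $\alpha$-attractors [3,4] obtain a flat potential from a quadratic pole in the kinetic term. If the potential is regular at the pole and decreases linearly away from it, then $n_s=1-2/N_e$ and $r=12\alpha/N_e^2$ for a large number $N_e$ of remaining e-folds.

In supergravity, regularity is not automatic, because the logarithm that produces the pole also makes $e^{K}$ singular [5]. Stewart [6] showed that the singularity cancels if the energy is the $F$-term of a field inside the same logarithm, and found the predictions now labelled $\alpha=1/3$. Gaillard, Lyth and Murayama [7] used this cancellation to keep a Kähler modulus flat in heterotic orbifolds.

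In type IIB theory, fibre inflation gives $\alpha=2$ or $1/2$ with a closed-string inflaton [8,9]. Dias *et al.* [10] studied the pole in the kinetic term of many open-string moduli. They found that its plateau needs a super-Planckian axion decay constant, in conflict with the weak gravity conjecture. Sarkar and Ghosh [11] proposed that this pole gives $\alpha=1/3$ in the geometry of three intersecting $D7$ branes. They assumed an expansion $V_0(1+c_1e^{-\sqrt2\phi}+c_2e^{-2\sqrt2\phi})$, and left the potential and its coefficients uncomputed.

In this paper we compute that potential and show that the expansion generically does not exist. We then construct, from the same logarithm, an open-string attractor for which it does exist and which avoids the obstruction of Ref. [10]. The new element is that the modulus responsible for a Fayet–Iliopoulos (FI) term rolls together with the charged fields, and so gives them a kinetic pole. Besides the cancellation of Ref. [6], we use three known ingredients: $D$-terms induced on a deformed moduli space [12], modulus stabilization by instantonic Yukawa couplings [13], and the stabilizing effect of a massive vector multiplet on the sgoldstino [14]. We work throughout in four-dimensional supergravity with $M_p=1$.

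We begin with the Kähler moduli $T_j$, where $\tau_j={\rm Re}\,T_j$, and $N$ open-string moduli $\Phi_k$. The $\Phi_k$ enter the Kähler potential through

$$
K\supset-\ln Y,\qquad Y=T_3+\bar T_3-\sum_{k=1}^N|\Phi_k|^2 ,\tag{1}
$$

where $Y/2$ is the geometric volume of the third four-cycle. With $\sigma=\sum_k\bar\Phi_k\,d\Phi_k$, this term contributes

$$
ds^2\supset\frac{|dT_3-\sigma|^2}{Y^2}+\frac{\sum_k|d\Phi_k|^2}{Y},\qquad \partial K\supset-\frac{dT_3-\sigma}{Y}.\tag{2}
$$

In Ref. [11], $K=K_0-\ln(1-x)$ with $x=\sum_k|\Phi_k|^2/2\tau_3$. The function $K_0$ depends on the closed-string moduli $T^I$ and includes the $\alpha'$ and loop corrections. The superpotential $W$ and the $D$-terms do not depend on $\Phi_k$. At fixed $T^I$ the canonical inflaton is defined by $x=\tanh^2(\phi/\sqrt2)$. Completing the square in Eq. (2) gives

$$
ds^2=K_{0,I\bar J}\,dT^Id\bar T^{\bar J}+\frac{x\,|dT_3|^2}{4\tau_3^2(1-x)}+\frac{|\sigma-x\,dT_3|^2}{xY^2}+\frac{|d\Phi_\perp|^2}{Y},\qquad
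\partial K=\partial K_0+\frac{\sigma-x\,dT_3}{Y},\tag{3}
$$

where $d\Phi_\perp$ is orthogonal to $\Phi$. The third term contributes $x|W|^2$ to $\|DW\|^2$. The second is a rank-one change of the closed-string metric, which the Sherman–Morrison formula inverts.

Let $F_I=\partial_IW+W\partial_IK_0$, with norm $\|F\|$ in the metric of $K_0$. Define $P=|K_0^{3\bar J}\bar F_{\bar J}|^2/4\tau_3^2$ and $\kappa=K_0^{3\bar3}/4\tau_3^2>0$. For every $N$ we obtain

$$
\begin{aligned}
V_F&=\frac{e^{K_0}}{1-x}\left[\|F\|^2-\frac{Px}{1-x+\kappa x}+(x-3)|W|^2\right]\\
&=V_{\rm res}\cosh^2\frac{\phi}{\sqrt2}+e^{K_0}\left[\frac{P}{\kappa(1-x+\kappa x)}-|W|^2\right],
\end{aligned}\tag{4}
$$

with $V_{\rm res}=e^{K_0}\left(\|F\|^2-2|W|^2-P/\kappa\right)$. The last bracket is bounded on $0\le x\le1$. The potential is therefore regular at the pole if and only if $V_{\rm res}=0$, a condition that Ref. [11] does not impose. Otherwise $V'/V\to\sqrt2$ and there is no plateau. Even with this tuning, the pole lies at $Y=0$, where the four-cycle collapses.

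We now keep Eq. (1) but let the $\Phi_k$ act as stabilizers. We add two open-string fields $C_\pm$ whose metric does not depend on $T_3$:

$$
K=-\ln Y+\hat K,\qquad \hat K=K_u(u,\bar u)+Z(u,\bar u)\left(|C_+|^2+|C_-|^2\right).\tag{5}
$$

Strings between the $D3$ branes and the third $D7$ stack have this property, with $Z\propto(\tau_1\tau_2)^{-1/2}$ [15]. We assume a flux vacuum with $W_0=0$. The $N-2\ge2$ neutral fields $u$ comprise $T_1$, $T_2$ and any other moduli not fixed by the fluxes. We take $\hat K$ to define a positive metric.

The orthonormal frame dual to Eq. (2) consists of $Y\partial_{T}$ and $\sqrt Y(\partial_k+\bar\Phi_k\partial_{T})$, where $T\equiv T_3$. For any $W$ it gives

$$
V_F=e^{\hat K}\left[\sum_k|W_k+\bar\Phi_kW_T|^2+\frac{|YW_T-W|^2+\|\hat DW\|^2-3|W|^2}{Y}\right],\tag{6}
$$

where $\hat D=\partial+\partial\hat K$ acts on $u$ and $C_\pm$. For $W=\sum_k\Phi_kf_k$, with $f_k$ independent of $\Phi$, the cross terms cancel and

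$$
V_F=e^{\hat K}\left[\sum_k|f_k|^2+2\tau_3|W_T|^2+\frac{\|\hat DW\|^2-2|W|^2}{Y}\right].\tag{7}
$$

At $\Phi=0$ no factor of $Y$ survives. We choose

$$
f_1=y\,C_-^2(1-z),\qquad z=A\,e^{-aT_3}C_-^{-p},\qquad f_2=\lambda\,(C_+C_--\mu^2),\tag{8}
$$

with positive parameters. The remaining $f_3,\dots,f_N$ are any holomorphic functions of $u$ with a non-degenerate common zero $\langle u\rangle$. For $T_1$ and $T_2$ one may take $B_je^{-b_jT_j}-\mu_j$. For $p=2$, $W$ is polynomial in the open-string fields. Fractional powers are those of a gaugino condensate with charged matter [16,17].

A magnetized $D7$ brane gauges the axionic shift of $T_3$ [17]. We take

$$
C_\pm\to e^{\pm i\theta}C_\pm,\qquad\Phi_1\to e^{2i\theta}\Phi_1,\qquad T_3\to T_3+i\delta\theta,\qquad\delta=p/a,\tag{9}
$$

which leaves $z$ and $W$ invariant. Then

$$
V_D=\frac{g^2}{2}D^2,\qquad D=Z\left(|C_+|^2-|C_-|^2\right)+\frac{2|\Phi_1|^2-\delta}{Y}.\tag{10}
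$$

The gauge coupling may depend on $u$ and $T_3$. For $g^2\propto1/\tau_3$ and vanishing matter fields, Eq. (10) is the term $d_3/\tau_3^3$ of Ref. [11]. There is no constant FI term, so the known difficulty of obtaining one from a stabilized modulus [13,18] does not arise.

To find the trajectory, consider the complex surface $\Sigma$ on which $\Phi=0$ and $f_2=\dots=f_N=0$. On it, $u=\langle u\rangle$ and $C_\pm=\mu e^{\pm\zeta}$. We define

$$
s=2\,{\rm Re}\,\zeta=\ln\left|\frac{C_+}{C_-}\right|,\qquad v^2=Z\mu^2,\qquad M=2v^2\cosh s,\qquad \xi=\frac{\delta}{Y}.\tag{11}
$$

Here $M$ is the sum of the squared normalized amplitudes of $C_\pm$. On $\Sigma$ we have $\hat K=K_u+M$, and the metric is $|dT|^2/Y^2+M|d\zeta|^2$. The condition $D=0$ becomes

$$
\xi=2v^2\sinh s,\qquad\text{that is,}\qquad a\tau_3=\frac{\beta}{\sinh s},\qquad\beta=\frac{p}{4v^2}.\tag{12}
$$

The light fields are $s>0$ and the gauge-invariant axion $\vartheta=\arg z$. At fixed phases, substituting Eq. (12) into $(\partial Y)^2/4Y^2+M(\partial s)^2/4$ gives

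$$
\mathcal L_{\rm kin}=-\frac12G(s)(\partial s)^2,\qquad G=\frac12\coth^2s+v^2\cosh s=\frac1{2s^2}+O(1).\tag{13}
$$

The open-string field $s$ has acquired a quadratic pole with coefficient $3\alpha/2=1/2$. The pole lies at $|C_+|=|C_-|$, where $\tau_3\to\infty$ and both normalized amplitudes tend to $v$. The potential $e^{\hat K}|f_1|^2$ is

$$
\boxed{\;V_{\rm inf}=V_0\,e^{2v^2(\cosh s-1)-2s}\,|1-z|^2,\qquad z=\exp\left(L+\frac{ps}{2}-\frac{\beta}{\sinh s}+i\vartheta\right)\;}\tag{14}
$$

with $V_0=y^2\mu^4e^{K_u+2v^2}$ and $L=\ln(A\mu^{-p})$. It is smooth at $s=0$, where $z$ vanishes with all its derivatives.

For every $s$ the potential is minimized at $\vartheta=0$. The modulus $|z|$ increases from $0$ to $\infty$, so it equals $1$ at a unique point $s_0$. We assume that $M\le1/2$ on a range $0<s\le s_1$ with $s_1>s_0$. Since $\xi<M$, the derivative

$$
\partial_s\ln V_{\rm inf}=-(2-\xi)-\frac{2\,\partial_sz}{1-z}\qquad(\vartheta=0)\tag{15}
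$$

is negative for $s<s_0$. The potential thus falls monotonically from $V_0$ to zero.

We must still show that the full potential holds the other fields on this trajectory. Fix all parameters except $y$, and restrict $s$ to a closed subinterval of $(0,s_1]$. We claim that the following hold for sufficiently small $y$.

1. The full potential has a valley on which it equals Eq. (14), up to $O(y^4)$.
2. Along the valley, $\Phi_1$ has $m_1^2>4V\simeq12H^2$. All other physical scalars, apart from $s$ and $\vartheta$, have positive squared masses that stay finite as $y\to0$, while $H^2=O(y^2)$.
3. The point $z=1$ is a supersymmetric Minkowski vacuum with no massless scalar.

If $g$ does not depend on $T_3$, these statements hold uniformly on all of $(0,s_1]$, that is, on the entire infinite plateau.

Both $V$ and the metric are invariant under a common phase rotation of the $\Phi_k$. Hence $\Phi=0$ is stationary, and its fluctuations do not mix with the others. At $\Phi=0$, modulo gauge transformations, we use as coordinates $z$ and $\chi=(f_2,\dots,f_N,D)$. We label $|z|$ by the value of $s$ at $\chi=0$. Changing $D$ alone is then a complexified gauge transformation, which on $\Sigma$ reads

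$$
\zeta\to\zeta+t,\qquad T\to T+\delta t,\qquad\frac{dD}{dt}=2(M+\xi^2)>0.\tag{16}
$$

In these coordinates

$$
V=\left[e^{\hat K}\sum_{k\ge2}|f_k|^2+\frac{g^2}{2}D^2\right]+e^{\hat K}|f_1|^2.\tag{17}
$$

The bracket is independent of $y$ and vanishes at $\chi=0$ with a positive-definite Hessian. The last term is $O(y^2)$. The implicit function theorem gives a unique nearby minimum at $\chi=O(y^2)$, where $V=V_{\rm inf}+O(y^4)$. The Hessian in $\chi$ and the metric (13) change only by $O(y^2)$. This proves the first claim, and the second for the fields $\chi$.

Under Eq. (16), $z$ is constant and $e^{\hat K}|f_1|^2$ has logarithmic derivative $-2(2-\xi)$. Stationarity in $t$ therefore fixes the residual $D$-term:

$$
g^2D=\frac{(2-\xi)\,V}{M+\xi^2}+O(y^4).\tag{18}
$$

Next we expand Eqs. (7) and (10) to second order in the normalized fields $\hat\Phi_k=\Phi_k/\sqrt Y$, at fixed $T$:

$$
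V^{(2)}=e^{\hat K}\left[\Big\|\sum_k\hat\Phi_k\,\mathcal Df_k\Big\|^2-2\Big|\sum_k\hat\Phi_kf_k\Big|^2\right]+g^2D\left(2|\hat\Phi_1|^2-\xi\sum_k|\hat\Phi_k|^2\right).\tag{19}
$$

Here $\mathcal Df=f_T\,dT+\hat Df$, with $\|\mathcal Df\|^2=Y^2|f_T|^2+\|\hat Df\|^2$.

At $y=0$ the block $k\ge2$ is the Gram matrix of the independent forms $df_2,\dots,df_N$, so it is positive definite. The entries mixing it with $\hat\Phi_1$ are $O(y)$, and the remaining diagonal entry is $O(y^2)$. The only small eigenvalue is therefore the Schur complement, up to $O(y^4)$. Forming it removes from $\mathcal Df_1$ its components along $df_2,\dots,df_N$, which leaves the restriction of $\mathcal Df_1$ to $\Sigma$:

$$
m_1^2=e^{\hat K}\left(Y^2|\partial_Tf_1|^2+\frac{|\partial_\zeta f_1+\xi f_1|^2}{M}\right)-2V+(2-\xi)\,g^2D+O(y^4).\tag{20}
$$

Gauge covariance gives $\xi Y\partial_Tf_1+(\partial_\zeta f_1+\xi f_1)=-(2-\xi)f_1$. By the Cauchy–Schwarz inequality, the first term of Eq. (20) is then at least $(2-\xi)^2V/(M+\xi^2)$. Together with Eq. (18), this gives

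$$
m_1^2\ \ge\ 2V\left[\frac{(2-\xi)^2}{M+\xi^2}-1\right]+O(y^4).\tag{21}
$$

For $\xi<M\le1/2$ the fraction exceeds $3$. At $z=1$, where $V$ vanishes, Eq. (20) gives instead

$$
m_1^2=e^{\hat K}y^2|C_-|^4\left(a^2Y^2+\frac{p^2}{M}\right)+O(y^4).\tag{22}
$$

The $y^2$ coefficient of $m_1^2-4V$ is thus strictly positive on the whole compact range, and the $O(y^4)$ terms cannot reverse its sign. This completes the second claim. No quartic correction to $K$ was needed.

At $z=1$ and $\chi=0$, the superpotential and all $F$- and $D$-terms vanish exactly. The differentials of $f_1,\dots,f_N$ are independent there, so all physical scalars are massive. This is the third claim. If $V_{\rm inf}(s_1,0)>V_0$, the decrease of the energy density also prevents the inflaton from overshooting $s_1$.

For the uniformity statement, note that under Eq. (16) the FI term becomes $\xi/(1+2t\xi)$, which is smooth at $s=0$. The field $T$ enters the rest of Eqs. (17) and (19) only through $z$ and $Yz$, which are smooth there as well. If $g$ is independent of $T$, the argument above therefore applies on the compact interval $[0,s_1]$.

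The weak gravity obstruction of Ref. [10] is absent. On $\Sigma$ the invariant $\ln z=-aT+p\zeta+{\rm const}$ has $\|d\ln z\|^2=a^2Y^2+p^2/M$. The decay constant of the only light axion is therefore

$$
f_\vartheta^2=\frac{2}{a^2Y^2+p^2/M}<\frac1{2(a\tau_3)^2}.\tag{23}
$$

Its product with the condensate action $a\tau_3$ stays below $1/\sqrt2$, and $f_\vartheta\to0$ at the pole. For the pole at $Y=0$, the corresponding decay constant diverges [10].

We can now determine the coefficients that Ref. [11] left open. The canonical field obeys $d\phi=-\sqrt G\,ds$, and $\sqrt{2G}=1/s+O(s)$. We choose its origin so that $s=e^{-\sqrt2\phi}[1+O(s^2)]$. Equation (14) then becomes

$$
V_{\rm inf}=V_0\left[1-2e^{-\sqrt2\phi}+(2+v^2)e^{-2\sqrt2\phi}+O\big(e^{-3\sqrt2\phi}\big)\right].\tag{24}
$$

Hence $c_1=-2$ and $c_2=2+v^2$. The combination that does not depend on the origin of $\phi$ is $c_2/c_1^2=1/2+v^2/4$, compared with $1/4$ for the simplest $E$ model.

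The value of $\alpha$ and the sign of the slope depend neither on small $y$ nor on the special form of $\hat K$. Let $\hat K$ be any gauge-invariant Kähler potential independent of $T_3$, and let $g=g(u,\bar u)$. At $\Phi=0$ and up to terms in $z$, the potential is $V_F+\frac12g^2(\hat D-\xi)^2$, where $V_F$ and $\hat D$ do not depend on $\xi$.

Suppose that at $\xi=0$ this has a minimum $V_\infty$ with $f_1\neq0$, non-degenerate up to gauge transformations. Under $C_\pm\to e^{\pm t}C_\pm$, the quantities $\hat K$, $\hat D$ and $\ln|f_1|^2$ change at the rates $2\hat D$, $2M$ and $-4$, where $M$ now denotes the squared norm of the Killing vector. Stationarity gives $\hat D\,(g^2M+V_F)=2e^{\hat K}|f_1|^2$. The implicit function theorem then yields

$$
V=V_\infty-\frac{2g^2e^{\hat K}|f_1|^2}{g^2M+V_F}\,\xi+O(\xi^2),\tag{25}
$$

with the coefficient evaluated at $\xi=0$. The fields $u$ and $C_\pm$ move by $O(\xi)$, so the kinetic term is $(\partial\xi)^2/4\xi^2$ plus a regular part. The result is again an $\alpha=1/3$ plateau approached from below. The stability of $\Phi=0$, however, has been proved only in the setting of Eq. (21).

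We evaluate the observables on the trajectory $\vartheta=0$. The axion is light on the plateau, but the symmetry $\vartheta\to-\vartheta$ decouples it from the curvature perturbation at linear order. Where $z$ is negligible, slow roll gives $\epsilon=(2-\xi)^2/2G$ and $dN_e/ds=-G/(2-\xi)$. Using $n_s=1-2\epsilon+d\ln\epsilon/dN_e$ and $r=16\epsilon$, we get

$$
n_s=1-\frac{(2-\xi)^2-2M}{G}+\frac{(2-\xi)\,\partial_sG}{G^2},\qquad r=\frac{8(2-\xi)^2}{G}.\tag{26}
$$

In terms of $N_c=1/4s$ at horizon exit, the leading behaviour is

$$
n_s\simeq1-\frac2{N_c},\qquad r\simeq\frac4{N_c^2}\simeq(1-n_s)^2,\qquad\frac{dn_s}{d\ln k}\simeq-\frac12(1-n_s)^2 .\tag{27}
$$

The offset $\Delta N=N_c-N_e$ is set by the exit. If the condensate is still negligible when $\epsilon=1$, which for small $v$ occurs at $\tanh s\simeq1/2$, then $\Delta N=O(1)$. If instead $s_0\ll1$, we put $w=a\tau_3\simeq\beta/s$ and find from Eq. (15)

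$$
N_e\simeq\frac1{4\beta}\int^{w}\frac{dw'}{1+w'^2e^{L-w'}/\beta}\simeq\frac{w-w_t}{4\beta},\qquad w_t=L+\ln\frac{w_t^2}{\beta}.\tag{28}
$$

The integrand switches from $0$ to $1$ at $w_t$. Thus $\Delta N\simeq w_t/4\beta$, with an uncertainty of order one from the final fast roll. For $4\beta N_e\gg1$ the condensate is exponentially small at horizon exit, so Eq. (27) still applies.

Raising the tilt by an early exit is familiar from hybrid and waterfall-modulated attractors [19,20]. Here it needs no waterfall field or inserted step, because the term that fixes $T_3$ in the vacuum produces it.

As an example, take $a=2\pi/30$, $\delta=1/2\pi$, $v^2=1/24$ and $L=8$. Then $p=1/30$, $\beta=1/5$, $w_t\simeq15$ and $\Delta N\simeq19$. For $N_e=55$ and scalar amplitude $A_s=2.1\times10^{-9}$,

$$
n_s\simeq0.973,\qquad r\simeq7.3\times10^{-4},\qquad V_0=\frac{3\pi^2}{2}rA_s\simeq2.3\times10^{-11}.\tag{29}
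$$

The four-cycle decreases from $\tau_3\simeq280$ at horizon exit to $\tau_3\simeq38$ in the vacuum, and the normalized open-string amplitudes remain near $0.2$. With $g^2=2\pi/\tau_3$, Eq. (18) gives $V_D/V\simeq3\times10^{-7}$ at horizon exit.

These results hold in the effective theory defined by Eqs. (5), (8) and (10). Like Refs. [10,11], we have not constructed a global compactification. The couplings in Eq. (8) are assumed, and any further matter needed for anomaly cancellation is taken to be heavy. We have also not analysed trajectories with $\vartheta\neq0$.

We have not computed $\alpha'$ or loop corrections either. If they multiply the potential by $1+\Delta(\tau_3)$, a constant $\Delta$ only rescales $V_0$, and a small term proportional to $1/\tau_3$ only shifts $\phi$. Any other term must have first and second derivatives with respect to $\ln\tau_3$ well below $1/2N_c$. In the example with $\tau_1=\tau_2=50$, the Kaluza–Klein scale is of order $(\tau_1\tau_3)^{-1/2}\sim10^{-2}$. This is far above $H\simeq3\times10^{-6}$, but not above the vector mass $2gv\simeq0.06$. A global model would therefore have to control terms of higher order in $C_\pm$.

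In conclusion, the open-string pole at vanishing four-cycle volume generically supports no plateau, while the pole produced by a field-dependent FI term does. The second pole gives an $\alpha=1/3$ attractor with an explicit potential, stabilized spectator moduli, sub-Planckian open-string fields and a supersymmetric vacuum. Four stabilizers suffice when only $T_1$ and $T_2$ remain to be fixed, whereas Ref. [11] invokes about $10^4$ open-string moduli.

This is the lowest of the seven values $3\alpha=1,\dots,7$ suggested by maximal supergravity [21]. Since $r\simeq3\alpha(1-n_s)^2$ on a plateau, the fibre values $\alpha=1/2$ and $2$ give tensor signals $1.5$ and $6$ times larger at the same tilt. For $0.964\le n_s\le0.976$ the present model gives $r$ between about $1.3\times10^{-3}$ and $6\times10^{-4}$, so a $B$-mode detection well above this range would exclude it.
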